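# A mode-by-mode proof of regularization by noise for strongly non-resonant modulated dispersive equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robert proved that a strongly non-resonant dispersive equation on the torus, possibly perturbed by a completely resonant term, is locally well-posed in any given $H^s$ if its dispersion is modulated by a sufficiently irregular path. We give an elementary, self-contained proof of both of his theorems. We measure time regularity separately for each Fourier mode. Both theorems then follow by contraction from one scalar integral inequality and one convolution inequality. In the resonant case this replaces the energy and compactness method, and it requires less irregularity.

## 1. Introduction

### 1.1 The equation

Following Robert [R], we consider on $\mathbb T^d$
$$\partial_tu+\dot W\,\mathcal Lu+\mathcal N_0(u)+\mathcal R(u)=0 .$$
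The operator $\mathcal L$ has symbol $i\varphi(k)$ with $\varphi$ real. The path $W$ is continuous and $(\rho,\gamma)$-irregular in the sense of [CaG], with $\rho>0$ and $\frac12<\gamma<1$. Thus, for $\xi\in\mathbb R$ and intervals $I\subset[0,1]$,
$$\Big|\int_Ie^{i\xi W_t}\,dt\Big|\lesssim\langle\xi\rangle^{-\rho}|I|^\gamma. \tag{1}$$

Fix $m\ge2$ and signs $\epsilon_1,\dots,\epsilon_m$, and write $z^+=z$, $z^-=\bar z$. Let $\Gamma$ be the set of $\mathbf k=(k_0,\dots,k_m)\in(\mathbb Z^d)^{m+1}$ with $k_0=\sum_{j\ge1}\epsilon_jk_j$. Let $\Gamma_k$ be the subset where $k_0=k$. The nonlinearities are
$$\widehat{\mathcal N_0(u)}_k=\sum_{\Gamma_k}n(\mathbf k)\prod_{j=1}^m\hat u_{k_j}^{\epsilon_j},\qquad \widehat{\mathcal R(u)}_k=ir_k|\hat u_k|^{m-1}\hat u_k .$$

Put $x_j=\langle k_j\rangle$, and let $y_0\ge\dots\ge y_m$ be the decreasing rearrangement of $x_0,\dots,x_m$. On $\Gamma$ we have $y_0\le my_1$. With $\Phi=\varphi(k_0)-\sum_{j\ge1}\epsilon_j\varphi(k_j)$, we assume
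$$|n|\lesssim\prod_{j=0}^mx_j^{\beta_j},\qquad |\Phi|\gtrsim y_0^{\alpha_1}y_2^{\alpha_2}\quad\text{where }n\ne0, \tag{2}$$
for some $\alpha_1>0$ and $\alpha_2,\beta_j\ge0$.

In the *non-resonant case*, $r=0$. In the *resonant case*, $m$ is odd, $r_k$ is real and $|r_k|\lesssim\langle k\rangle^b$. The number $b\ge0$ is called $|\beta_{\mathcal R}|$ in [R].

Let $v_k$ be the Fourier coefficients of $v=e^{W_t\mathcal L}u$, and let $\phi=v(0)$. The Duhamel formula reads
$$v_k(t)=\phi_k+\sum_{\Gamma_k}\int_0^tG_{\mathbf k}(v)-ir_k\int_0^t|v_k|^{m-1}v_k,\qquad G_{\mathbf k}(v)=-n\,e^{i\Phi W}\prod_{j=1}^mv_{k_j}^{\epsilon_j}. \tag{3}$$
Each integral is a Riemann integral of a continuous scalar function. We shall see that the series converges absolutely in every solution class considered. Its sum is therefore the limit of the frequency truncations, so (3) is the mild formulation used in [R].

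### 1.2 The conditions on $\rho$

Fix $s\in\mathbb R$. Put $e_0=\beta_0+s$ and $e_j=\beta_j-s$ for $j\ge1$. For $J\subset\{0,\dots,m\}$ with $|J|\ge2$, thought of as the set of large frequencies, define
$$D(J)=\alpha_1\rho+\alpha_2\rho\,\mathbf 1_{|J|\ge3}-\sum_{j\in J}e_j-\tfrac d2(|J|-2).$$
The basic condition is
$$D(J)\ge0\ \text{ if }|J|=2,\qquad D(J)>0\ \text{ if }|J|\ge3. \tag{H}$$
In the resonant case, fix $\nu>0$ with $\nu\ge b-(m-1)s$ and put $\kappa=(1-\gamma)\nu$. We then also require
$$D(J)\ge\kappa+\nu\mathbf 1_{0\in J}\ \text{ if }|J|=2,\qquad D(J)>\kappa+(\nu-\tfrac d2)\mathbf 1_{0\in J}\ \text{ if }|J|\ge3. \tag{H*}$$
For any $s$, both conditions hold when $\rho$ is large.

Condition (H) is Robert's $(A_\rho)$, with a misprinted index range corrected. His strengthened condition $(A_\rho^*)$ adds to it (H\*) with an extra term $b\mathbf 1_{0\in J}$ on the right. Section 5.2 gives the details and shows that the statements fail under a purely literal reading of the printed conditions.

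### 1.3 Results

Throughout, $T\le1$. For a scalar function $f$ and an interval $I\subset[0,T]$, set
$$[f]_I=\sup_{t_0<\dots<t_p\text{ in }I}\Big(\sum_j|f(t_j)-f(t_{j-1})|^2\Big)^{1/2},\qquad \|f\|_{V(I)}=\sup_I|f|+[f]_I .$$
This norm is submultiplicative. Let $V$ be the Banach algebra of continuous $f$ with finite $V([0,T])$ norm, and let $[f]_\gamma$ be the $\gamma$-Hölder seminorm. Since $2\gamma>1$,
$$[f]_I\le|I|^\gamma[f]_\gamma,\qquad\text{so}\qquad\|f\|_V\le2T^\gamma[f]_\gamma\ \text{ if }f(0)=0. \tag{4}$$

Write $\|a\|_\sigma=\|\langle k\rangle^\sigma a_k\|_{\ell^2}$ for the norm of $\ell^2_\sigma$. For $\mu\ge0$ define the windows
$$I_k^\mu(t)=\{\tau\in[0,T]:|\tau-t|\le\langle k\rangle^{-\mu}\}.$$
For sequences of continuous functions put
$$\|v\|_{Y^{\sigma,\mu}}=\Big\|\sup_t|v_k|+\langle k\rangle^{-\gamma\mu}[v_k]_\gamma\Big\|_\sigma,\qquad \|v\|_{Z^{\sigma,\mu}}=\sup_t\Big\|\,\|v_k\|_{V(I_k^\mu(t))}\Big\|_\sigma .$$
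By (4), $Y^{\sigma,\mu}\subset Z^{\sigma,\mu}$. For $\mu=0$ these are simply $Y^\sigma=\ell^2_\sigma(C^\gamma)$ and $Z^\sigma=\ell^2_\sigma(V)$. Both of our contractions take place in $Z^s$.

**Theorem A.** *Assume (H). Let $s_1=s$ in the non-resonant case and $s_1=\max(s,\frac b{m-1})$ in the resonant case. For each $R$ there is $T>0$ such that the following hold whenever $\|\phi\|_{s_1}\le R$.*

1. *Equation (3) has a solution in $Y^{s_1}$, which is unique in $Z^{s_1}$.*
2. *If $\sigma\ge s_1$ and $\phi\in\ell^2_\sigma$, the solution lies in $Y^\sigma$ on the same interval.*
3. *The map $\phi\mapsto v\in Y^\sigma$ is Lipschitz on $\ell^2_\sigma$-bounded sets of such data.*

**Theorem B.** *In the resonant case, assume (H) and (H\*). For each $R$ there is $T>0$ such that the following hold whenever $\|\phi\|_s\le R$.*

1. *Equation (3) has a solution in $Y^{s,\nu}$, which is unique in $Z^{s,\nu}$.*
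2. *If $\sigma\ge s$ and $\phi\in\ell^2_\sigma$, the solution lies in $Y^{\sigma,\nu}$ on the same interval.*
3. *The map $\phi\mapsto v$ is continuous from this ball of $\ell^2_s$ to $Y^{s,\nu}$.*

Uniqueness also holds on every shorter interval. If $\mathcal L,\mathcal N_0,\mathcal R$ preserve real functions, the contractions below preserve the closed condition $v_{-k}=\bar v_k$, so real data give real solutions.

Robert's solution spaces lie between $Y$ and $Z$ (Lemma 4). Hence Theorem A gives [R, Theorems 1.6 and 1.9(i)], and Theorem B gives [R, Theorem 1.9(ii)–(iv)].

### 1.4 Previous proofs and what is new

Chouk and Gubinelli discovered this regularization for KdV. Their method, developed in [CG, CGLLO], constructs a Sobolev-valued nonlinear Young integral by the sewing lemma and estimates the driver of each model. It covers KdV, Benjamin–Ono and the intermediate long wave equation for every $s$, and mKdV for $s\ge\frac12$. It also underlies the global theory in [GGLO]. The normal form method of [GLLO] avoids sewing and gives unconditional uniqueness for specific models, but requires $s\ge0$.

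To my knowledge, [R] contains the only previous proof of the two general theorems. Its non-resonant part uses $U^2$–$V^2$ duality, the embedding $V^2\subset U^p$ for $p>2$, and a dyadic case analysis. Its resonant part adds:

- short-time nonlinear and energy estimates for smooth solutions;
- a continuity argument for a priori bounds;
- an Arzelà–Ascoli argument for existence;
- an energy estimate for differences, for uniqueness;
- a second compactness argument for continuous dependence.

The present proof uses none of these tools, and it constructs no generalized integral. The simplifications are as follows.

1. Working mode by mode reduces the time analysis to a scalar inequality with a few-line proof (Lemma 1).
2. One telescoping identity handles all frequency configurations (Lemma 2).
3. The resonant equation is equivalent to a polynomial fixed-point equation in the same space $Z^s$. It is solved by the same contraction lemma, directly for rough data.

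The third point is the main one. Windows with $\mu>0$ are needed only to obtain uniqueness in a class as large as Robert's.

There are two by-products. First, uniqueness does not require the competing solution to be a limit of smooth solutions, as [R, Lemma 4.5] does. Second, the term $b$ disappears from the condition on $\rho$. For Wick-ordered mKdV with $\frac14<s<\frac12$, we need $\rho\ge1+(2-\gamma)(1-2s)$, whereas [R] needs $\rho>2+(2-\gamma)(1-2s)$.

Several ingredients are borrowed, although all are proved here. Lemma 1 is a form of Young's inequality [Y]. The space $\ell^2_s(V^2)$ and its relation to $U^2$ appear in [HTT]. The data-dependent phase and the use of the equation for $|v_k|^2$ go back to [TT, NTT]; see also [K, OW, OTW, BLLZ]. Robert uses the latter equation for uniqueness. He sets the phase aside because it distorts the resonance function too much [R, Remark 1.10]. We never add the phase to the resonance function. We treat it as an amplitude, at a polynomial cost that the irregularity of $W$ absorbs.

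## 2. Two inequalities

**Lemma 1.** *For continuous $f$ on a compact interval $I\subset[0,1]$ and $\xi\in\mathbb R$,*
$$\Big|\int_Ie^{i\xi W_t}f(t)\,dt\Big|\lesssim\langle\xi\rangle^{-\rho}|I|^\gamma\|f\|_{V(I)} .$$

*Proof.* Cut $I$ into $2^l$ equal intervals. Let $f_l$ be the step function that equals, on each of them, the value of $f$ at its left endpoint. Then $f_l\to f$ uniformly.

The function $f_{l+1}-f_l$ consists of $2^l$ steps of length $2^{-l-1}|I|$. Their heights are increments of $f$ over non-overlapping intervals, so their moduli sum to at most $2^{l/2}[f]_I$. Applying (1) to each step bounds the integral by a constant times
$$\langle\xi\rangle^{-\rho}|I|^\gamma\Big(\sup_I|f|+[f]_I\sum_{l\ge0}2^{l(1/2-\gamma)}\Big).\qquad\square$$

Put $M(\mathbf k)=|n|\langle\Phi\rangle^{-\rho}$. For a weight $\theta(\mathbf k)\ge0$ and non-negative sequences $a^j$, define
$$B_\theta(a^1,\dots,a^m)_k=\sum_{\Gamma_k}\theta M\prod_{j=1}^ma^j_{k_j},\qquad B_\theta(a)=B_\theta(a,\dots,a).$$
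Call $\theta$ *admissible* if $B_\theta:(\ell^2_s)^m\to\ell^2_s$ is bounded. By duality, this means that for all non-negative sequences $f^j$,
$$\sum_\Gamma\theta M\,\frac{x_0^s}{(x_1\cdots x_m)^s}\prod_{j=0}^mf^j_{k_j}\lesssim\prod_{j=0}^m\|f^j\|_{\ell^2}. \tag{5}$$
Since $x_0\le x_1+\dots+x_m$, an admissible weight also satisfies
$$\|B_\theta(a^1,\dots,a^m)\|_\sigma\lesssim_\sigma\sum_j\|a^j\|_\sigma\prod_{l\ne j}\|a^l\|_s\qquad(\sigma\ge s). \tag{6}$$

For a monomial $\theta=y_0^py_2^q\prod_jx_j^{p_j}$, put
$$\deg_J\theta=p+q\mathbf 1_{|J|\ge3}+\sum_{j\in J}p_j .$$

**Lemma 2.** *A monomial $\theta$ satisfies (5) if $\deg_J\theta\le D(J)$ for $|J|=2$ and $\deg_J\theta<D(J)$ for $|J|\ge3$.*

*If one sequence $f^{j_*}$ is measured in $\ell^1$ instead of $\ell^2$, then for the sets with $j_*\in J$ and $|J|\ge3$ it suffices that $\deg_J\theta<D(J)+\frac d2$.*

*Proof.* It suffices to treat one ordering $x_{j_0}\ge\dots\ge x_{j_m}$. Delete $j_*$ from the list $j_0,\dots,j_m$, if there is a $j_*$. Let $j',j''$ be the first two remaining indices, and let $E$ be the set of the other remaining indices.

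Multiply the kernel in (5) by $\prod_{j\in E}x_j^{d/2+\delta}$. By (2), the result is bounded by a constant times a monomial in $y_0,\dots,y_m$. With $y_{m+1}=1$, write this monomial as
$$\prod_{l=0}^my_l^{q_l}=\prod_{l=0}^m\Big(\frac{y_l}{y_{l+1}}\Big)^{q_0+\dots+q_l}.$$
The factor $l=0$ is bounded because $1\le y_0/y_1\le m$. For $l\ge1$ and $J=\{j_0,\dots,j_l\}$, the exponent is
$$\deg_J\theta-D(J)-\tfrac d2(|J|-2)+(\tfrac d2+\delta)|J\cap E| .$$
Here $|J\cap E|=|J|-3$ if $j_*\in J$ and $|J|\ge3$, and $|J\cap E|=|J|-2$ otherwise. So these exponents are all non-positive for small $\delta>0$.

The kernel is therefore $\lesssim\prod_{j\in E}x_j^{-d/2-\delta}$. Sum over $k_{j'},k_{j''}$ by Cauchy–Schwarz, with the other frequencies fixed. Then sum the others using $\|\langle k\rangle^{-d/2-\delta}f\|_{\ell^1}\lesssim\|f\|_{\ell^2}$. $\square$

## 3. Proof of Theorem A

Call a map $P$ *tame* if it is a finite sum of terms $P'(w,\dots,w)$, where each $P'$ is real-multilinear, has values vanishing at $t=0$, and satisfies
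$$\|P'(w^1,\dots,w^p)\|_{Y^\sigma}\le C_\sigma\sum_j\|w^j\|_{Z^\sigma}\prod_{l\ne j}\|w^l\|_{Z^s}\qquad(\sigma\ge s) \tag{7}$$
uniformly in $T\le1$.

**Lemma 3.** *Let $P$ be tame, $\sigma\ge s$ and $\|\phi\|_s\le R$. For $T\le T(R,\sigma)$, the map $w\mapsto\phi+P(w)$ is a $\frac12$-contraction of the ball of radius $2R$ in $Z^s$. If $\phi\in\ell^2_\sigma$, the fixed point lies in $Y^\sigma$. As an element of $Y^\sigma$, it is Lipschitz in $\phi$ on $\ell^2_\sigma$-bounded sets.*

*Proof.* By (4), replacing $Y^\sigma$ by $Z^\sigma$ in (7) gains a factor $2T^\gamma$. This gives the contraction for small $T$.

For $T$ small in terms of $R$ and $\sigma$, the map also preserves the subset $\|w\|_{Z^\sigma}\le2\|\phi\|_\sigma$ of the ball. This subset is closed by Fatou's lemma, so it contains the fixed point. Two fixed points satisfy $\|w-w'\|_{Z^s}\le2\|\phi-\phi'\|_s$ and
$$\|w-w'\|_{Z^\sigma}\le\|\phi-\phi'\|_\sigma+\tfrac12\|w-w'\|_{Z^\sigma}+C\big(\|w\|_{Z^\sigma}+\|w'\|_{Z^\sigma}\big)\|w-w'\|_{Z^s}.$$
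One more use of the equation and (7) upgrades these bounds from $Z^\sigma$ to $Y^\sigma$. $\square$

Each $D(J)$ is non-decreasing in $s$, so we may assume $s=s_1$. Write (3) as $v=\phi+P(v)$ and put $a_k=\|v_k\|_V$. Lemma 1 gives
$$[P(v)_k]_\gamma\lesssim B_1(a)_k+|r_k|a_k^m .$$
By (H) and Lemma 2, the weight $1$ is admissible. In particular the series in (3) converges absolutely. Also $|r_k|a_k^{m-1}\lesssim\|a\|_s^{m-1}$, because either $r=0$ or $b\le(m-1)s$.

These bounds are obtained factor by factor, so they hold for the associated multilinear maps. By (6), $P$ is tame. Lemma 3 gives a solution on $[0,T]$ with $T=T(R,s)$.

Two routine restarting arguments complete the proof. They use that all estimates hold with the same constants on every subinterval of $[0,1]$.

*Uniqueness.* Two solutions in $Z^s$ with the same datum lie in a common ball. By Lemma 3 they agree for a short time. Restarting at the last time up to which they agree shows that they agree throughout.

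*Higher regularity.* We have $\|v(t)\|_s\le2R$ on $[0,T]$. Cut $[0,T]$ into finitely many intervals of length at most $T(2R,\sigma)$. Apply Lemma 3 and uniqueness on each in turn. This gives $v\in Y^\sigma$ and the Lipschitz bound on all of $[0,T]$. $\square$

## 4. Proof of Theorem B

Let $\|\phi\|_s\le R$. Constants may now depend on $R$. Define
$$\omega_k=r_k|\phi_k|^{m-1},\qquad w_k=e^{i\omega_kt}v_k,\qquad\Lambda(\mathbf k)=1+\sum_{j=0}^m|\omega_{k_j}| .$$
Since $\nu\ge b-(m-1)s$, the sequence $c_k=\langle k\rangle^{-\nu}|\omega_k|$ satisfies $c_k\lesssim(\langle k\rangle^s|\phi_k|)^{m-1}$. Hence $\|c\|_{\ell^2}\lesssim1$ and $\Lambda\lesssim y_0^\nu$.

We also have $[e^{\pm i\omega_kt}]_\gamma\le2|\omega_k|^\gamma\lesssim\langle k\rangle^{\gamma\nu}$. So the change of unknown $v\leftrightarrow w$ is bounded in both directions on $Y^{\sigma,\nu}$ and on $Z^{\sigma,\nu}$. It transforms the non-resonant terms into
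$$\widetilde G_{\mathbf k}(w):=e^{i\omega_{k_0}t}G_{\mathbf k}(v)=e^{i\Omega t}G_{\mathbf k}(w),\qquad\Omega=\omega_{k_0}-\sum_{j\ge1}\epsilon_j\omega_{k_j},\qquad|\Omega|\le\Lambda .$$

### Step 1. Two consequences of Lemma 2

We claim that
$$B_{y_0^\kappa}(a^1,\dots,a^m)_k\lesssim\langle k\rangle^{-s-\nu}\prod_j\|a^j\|_s, \tag{8}$$
$$\Lambda^{1-\gamma}\text{ is admissible.} \tag{9}$$

For (8), use Lemma 2 with $\theta=y_0^\kappa x_0^\nu$, $j_*=0$ and $f^0=\mathbf 1_{\{k\}}$. Its hypothesis is exactly (H\*).

If $\nu\ge d/2$, then (H\*) makes $y_0^\kappa$ admissible, and (9) follows. If $\nu<d/2$, put $Q=(y_0/y_2)^\nu\ge1$. Then
$$\Lambda^{1-\gamma}\le Q^{1-\gamma}+Q^{-\gamma}\Lambda\le2Q^{1-\gamma}+\sum_{j=0}^mQ^{-\gamma}x_j^\nu\,c_{k_j}.$$
On pairs $J$, the monomials $Q^{1-\gamma}$ and $Q^{-\gamma}x_j^\nu$ have degree at most $\kappa\le D(J)$. On larger sets, where $D(J)>0$, their degrees are $0$ and $\nu\mathbf 1_{j\in J}\le\frac d2\mathbf 1_{j\in J}$. So Lemma 2 applies directly to the first term. It applies to the $j$-th summand with $j_*=j$, since $\|cf^j\|_{\ell^1}\lesssim\|f^j\|_{\ell^2}$. This proves (9).

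### Step 2. The cost of the phase

Let $0\le\mu\le\nu$ and $w\in Z^{s,\mu}$. Put
$$a_k(t)=\|w_k\|_{V(I_k^\mu(t))},\qquad\theta_\mu=\Lambda^{1-\gamma}+y_0^{(1-\gamma)\mu}\lesssim y_0^\kappa .$$
The window norms are lower semicontinuous in $t$, hence measurable. For $\mu=0$ they do not depend on $t$. We claim that for $f\in V$ and every interval $I\subset[0,T]$,
$$\sum_{\Gamma_k}\Big|\int_If\,\widetilde G_{\mathbf k}(w)\Big|\lesssim|I|^{\gamma-1}\int_I\|f\|_{V(I_k^\mu(t))}\,B_{\theta_\mu}(a(t))_k\,dt. \tag{10}$$

To prove this, fix $\mathbf k$ and cut $I$ into $\lceil\Lambda+y_0^\mu\rceil$ equal pieces $I'$. On each piece, $\|e^{i\Omega t}\|_{V(I')}\le2$. For $t\in I'$, the piece lies in all the windows $I^\mu_{k_j}(t)$. So Lemma 1, averaged over $t\in I'$, gives
$$\Big|\int_{I'}f\,\widetilde G_{\mathbf k}(w)\Big|\lesssim M|I'|^{\gamma-1}\int_{I'}\|f\|_{V(I_k^\mu(t))}\prod_{j=1}^ma_{k_j}(t)\,dt .$$
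Since $|I'|^{\gamma-1}\lesssim\theta_\mu|I|^{\gamma-1}$, summing over $I'$ and $\mathbf k$ proves (10).

We shall combine (10) with the following consequence of Cauchy–Schwarz:
$$\text{if }|g(t')-g(t)|\le(t'-t)^{\gamma-1}\int_t^{t'}p\ \text{ for all }t<t',\quad\text{then}\quad[g]_I^2\le|I|^{2\gamma-1}\int_Ip^2. \tag{11}$$

### Step 3. An equivalent polynomial equation

For $w\in Z^{s,\nu}$ and $f\in V$, define
$$S_kf(t)=\sum_{\Gamma_k}\int_0^tf\,\widetilde G_{\mathbf k}(w).$$
The series converges absolutely by (10) and (8). So does the series in (3), which equals $S_k(e^{-i\omega_kt})$.

We first justify the usual differentiation rules. Let $S_k^N$ be the partial sum over $y_0\le N$. The tails of the series $B_{\theta_\nu}(a(t))_k$ are bounded in $t$ and tend to zero pointwise, hence in $L^2(0,T)$. Since (10) was proved term by term, (11) shows that $S_k^N\to S_k$ in operator norm on $V$.

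Now suppose $z=z(0)+S_kf+\int_0^tq$ with $q$ continuous. Replacing $S_k$ by $S_k^N$ gives $C^1$ functions $z^N$ converging to $z$ in the algebra $V$. We may therefore apply the product and chain rules to $e^{\pm i\omega_kt}z^N$ and to the polynomial $|z^N|^{m-1}$, and pass to the limit in integral form.

By the product rule, (3) is equivalent to
$$w_k=\phi_k+S_k1-i\int_0^th_kw_k \tag{12}$$
with $h_k=r_k(|w_k|^{m-1}-|\phi_k|^{m-1})$. If (12) holds with *any* real continuous $h_k$, the last term drops out of the chain rule, which gives
$$|w_k|^{m-1}-|\phi_k|^{m-1}=(m-1)\operatorname{Re}S_k\big(|w_k|^{m-3}\bar w_k\big).$$
Consequently (3) is also equivalent to (12) with
$$h_k:=(m-1)\,r_k\operatorname{Re}S_k\big(|w_k|^{m-3}\bar w_k\big). \tag{13}$$
Indeed, both choices of $h_k$ are real, so they coincide on a solution of either equation.

Write (12)–(13) as $w=\phi+P_\omega(w)$. The map $P_\omega$ is a sum of two terms, of degrees $m$ and $2m-1$.

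### Step 4. Existence

By (13), (10), (8) and the choice of $\nu$,
$$\sup_t|h_k(t)|\lesssim\langle k\rangle^{\,b-(m-2)s-(s+\nu)}\|w\|_{Z^{s,\nu}}^{2m-2}\le\|w\|_{Z^{s,\nu}}^{2m-2}. \tag{14}$$
For $w\in Z^s$ and $a_k=\|w_k\|_V$, estimate (10) with $\mu=0$ then gives
$$[P_\omega(w)_k]_\gamma\lesssim B_{\Lambda^{1-\gamma}}(a)_k+\|a\|_s^{2m-2}a_k. \tag{15}$$
Again the bounds hold factor by factor. By (9) and (6), $P_\omega$ is tame, with constants uniform over $\|\phi\|_s\le R$.

Lemma 3 gives a fixed point $w\in Y^s$ on an interval depending only on $R$. Then $v=e^{-i\omega t}w$ lies in $Y^{s,\nu}$ and solves (3).

### Step 5. Continuous dependence

Let $\phi^N\to\phi$ in the ball of radius $R$, with corresponding $\omega^N,w^N,v^N$. It suffices to prove convergence along a subsequence of any given subsequence. We may therefore assume $|\phi_k^N|\le\psi_k$ for some $\psi\in\ell^2_s$.

For each $k$ we have $\omega_k^N\to\omega_k$. So for fixed $w$ and $f$, each term of the series $S_kf$ converges in $C^1$ as $N\to\infty$. The termwise bounds leading to (15) hold uniformly in $N$ if $\Lambda$ is formed from $\psi$. Dominated convergence, first over $\Gamma_k$ and then over $k$, gives
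$$\delta_N:=\|P_{\omega^N}(w)-P_\omega(w)\|_{Y^s}\to0 .$$
The contraction property yields $\|w^N-w\|_{Z^s}\le2(\|\phi^N-\phi\|_s+\delta_N)$. By the equation and (7), $w^N\to w$ in $Y^s$. Finally,
$$v^N-v=e^{-i\omega^Nt}(w^N-w)+(e^{-i\omega^Nt}-e^{-i\omega t})w .$$
The first term tends to zero in $Y^{s,\nu}$ because the multipliers are uniformly bounded there. The second does so by dominated convergence.

### Step 6. Uniqueness and higher regularity

Let $v\in Z^{s,\nu}$ be any solution. By Step 3, $w\in Z^{s,\nu}$ solves $w=\phi+P_\omega(w)$. We show that in fact $w\in Z^s$.

Let $\varepsilon=\min_{|J|\ge3}D(J)>0$. It suffices to show that $w\in Z^{s,\mu}$ with $0<\mu\le\nu$ implies $w\in Z^{s,\mu'}$, where $\mu'=\max(\mu-\varepsilon,0)$.

The monomial $y_0^{(1-\gamma)\mu}x_0^{-\mu'/2}$ has degree at most $\kappa$ on every $J$. If $0\in J$, its degree is also at most $(\mu-\mu')/2<\varepsilon$. By (H\*) and Lemma 2, it is admissible. Together with (9), this shows that
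$$p(t):=a(t)+B_{\theta_\mu}(a(t))$$
is bounded in $\ell^2_{s-\mu'/2}$ uniformly in $t$, with $a(t)$ as in Step 2.

By (12), (10) and (14), $w_k$ satisfies the hypothesis of (11) with $Cp_k$, where $C$ is independent of $k$. For $\tau\in I=I_k^{\mu'}(t)$ we have $|I|^{2\gamma-1}\le2\langle k\rangle^{-\mu'}|\tau-t|^{2\gamma-2}$. Hence
$$\sum_k\langle k\rangle^{2s}[w_k]^2_{I_k^{\mu'}(t)}\lesssim\int_0^T|\tau-t|^{2\gamma-2}\,\|p(\tau)\|^2_{s-\mu'/2}\,d\tau\lesssim1,$$
because $2\gamma-2>-1$. Since $\sup_I|w_k|\le|w_k(t)|+[w_k]_I$, we obtain $w\in Z^{s,\mu'}$.

After finitely many steps, $w\in Z^s$. By Lemma 3, two solutions in $Z^{s,\nu}$ with the same datum therefore agree for a short time.

The two restarting arguments of Section 3 now apply, with $\omega$ recomputed from the datum at each restart. They give uniqueness on the whole interval. They also give $v\in Y^{\sigma,\nu}$ when $\phi\in\ell^2_\sigma$, since $\|v(t)\|_s=\|w(t)\|_s\le2R$. $\square$

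## 5. Comparison with Robert's formulation

### 5.1 The spaces

A $U^2(I)$ *atom* is a step function $\sum_j\mathbf 1_{[t_{j-1},t_j)}\psi_j$ on a partition of $I$, with $\sum_j\|\psi_j\|_{L^2}^2\le1$. The $U^2(I)$ norm of a function is the infimum of $\sum|\lambda_l|$ over its representations $\sum\lambda_lA_l$ by atoms. With sharp dyadic projections $\mathbf P_N$, the norms in [R] are
$$\|u\|^2_{\mathbf F_T^{\sigma,\mu}}=\sum_NN^{2\sigma}\sup_{\substack{I\subset[0,T)\\|I|=\min(N^{-\mu},T)}}\|\mathbf P_Nv\|^2_{U^2(I)},\qquad\|u\|^2_{\mathbf E^\sigma_T}=\sum_NN^{2\sigma}\sup_t\|\mathbf P_Nv\|_{L^2}^2,$$
and $\mathbf X_T^\sigma=\mathbf F_T^{\sigma,0}$.

**Lemma 4.** *The map $v\mapsto u$ is bounded from $Y^{\sigma,\mu}$ to $C([0,T];H^\sigma)\cap\mathbf F_T^{\sigma,\mu}\cap\mathbf E_T^\sigma$. Conversely, if $u\in C([0,T);H^\sigma)\cap\mathbf F_T^{\sigma,\mu}$, then $v\in Z^{\sigma,\mu}$ on $[0,T']$ for every $T'<T$.*

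*Proof.* The $\mathbf E_T^\sigma$ bound is immediate, and continuity in $H^\sigma$ follows by dominated convergence.

Apply the step approximation of Lemma 1 to $f=\mathbf P_Nv$. Then $f_{l+1}-f_l$ is an atom times a constant of size at most $2^{l(1/2-\gamma)}|I|^\gamma[f]_\gamma$. Summing over $l$ gives
$$\|\mathbf P_Nv\|^2_{U^2(I)}\lesssim\sum_{k\text{ in block }N}\big(\sup|v_k|+|I|^\gamma[v_k]_\gamma\big)^2 .$$
This proves the first claim.

For the second, the $k$-th Fourier coefficient of an atom has $V(I)$ norm at most $3(\sum_j|\hat\psi_j(k)|^2)^{1/2}$. Indeed, each step enters at most two non-zero increments of any partition. Hence
$$\sum_{k\text{ in block }N}\|v_k\|^2_{V(I)}\lesssim\|\mathbf P_Nv\|^2_{U^2(I)} .$$
For fixed $t$, the windows $I^\mu_k(t)$ of all $k$ in block $N$ are covered by the same $O(1)$ intervals of length $\min(N^{-\mu},T)$. For continuous functions, the $V$ norm is subadditive over adjacent intervals. Summing over $N$ finishes the proof. $\square$

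Lemma 4 turns our theorems into Robert's statements.

- **Theorems 1.6 and 1.9(i) of [R].** Theorem A gives existence, uniqueness and Lipschitz dependence on bounded sets in $C([0,T);H^\sigma)\cap\mathbf X_T^\sigma$, for every $\sigma\ge s_1$. The time $T$ depends only on the $H^{s_1}$ norm of the datum.
- **Theorem 1.9(ii)–(iv) of [R].** Theorem B gives existence, uniqueness and continuous dependence in $C([0,T);H^s)\cap\mathbf F_T^{s,\nu}\cap\mathbf E_T^s$. Smooth data give spatially smooth solutions on the same interval. By density, the flow is the unique continuous extension of the smooth flow.

### 5.2 The hypotheses

Conditions $(A_\rho)$ and $(A_\rho^*)$ in [R] each have four lines. In order, these concern the worst set $J$ of each of the following types:

1. a pair containing $0$;
2. a pair not containing $0$;
3. a set of $L+1$ non-zero indices, with $2\le L\le m-1$;
4. the index $0$ together with $L+1$ non-zero indices, with $1\le L\le m-1$.

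Substituting these sets into $D(J)$ gives the correspondence stated in Section 1.2. Two points of reading are involved.

First, the range in the fourth lines is printed as $\ell_0+1\le L\le m$ with $\ell_0\ge2$. This range is empty for $m=2$, and otherwise involves an undefined $\beta^*_{m+1}$. We use $1\le L\le m-1$, as do Case 1 of the proof of [R, Proposition 3.2] and the KdV example in [R].

Second, [R] introduces $(A^*_\rho)$ as a strengthening of $(A_\rho)$, and its energy estimate [R, Lemma 4.3] requires conditions that imply (H). We therefore keep (H) in force in the resonant case. It follows from the four lines of $(A_\rho^*)$ whenever $b+\nu+\kappa\ge d/2$.

Without these readings the statements are false, as the following example shows. Take
$$d=15,\quad s=5,\quad m\in\{2,3\},\quad r=0,\quad W_t=t,\quad\rho=1-\gamma,\quad\varphi(k)=1+|k|^2,$$
with all signs $\epsilon_j$ negative. Let $A$ be the set of frequencies whose first coordinate is $1$ modulo $5$. Let $n=1$ if $k_1,\dots,k_m\in A$, and $n=0$ otherwise. Then (2) holds with $\alpha=(2,0)$ and $\beta=0$. For $m=2$, the printed $(A_\rho)$ holds. For $m=3$, $b=0$ and small $\nu$, the four lines of $(A_\rho^*)$ hold with either range, taking $\beta_4^*=0$.

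No output frequency lies in $A$, so the modes $v_k$ with $k\in A$ are constant and (3) is explicit. Take $\phi_k=\eta N^{-s-d/2}$ for $k\in A$ with $|k|\le N$, and $\phi_k=0$ otherwise. Then $\|\phi\|_s\lesssim\eta$.

At $t=\delta N^{-2}$ with $\delta$ small, every contributing integral $\int_0^te^{i\Phi\tau}d\tau$ has real part at least $t/2$. There are $\gtrsim N^d$ output frequencies of size comparable to $N$, each receiving $\gtrsim N^{(m-1)d}$ terms. Therefore
$$\|v(t)\|_s\gtrsim\eta^mN^{(m-1)(d/2-s)-2}\ge\eta^mN^{1/2}.$$
The flow is unbounded on every neighbourhood of $0$, so it is not continuous there.
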